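\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\prop}{prop}
\DeclareMathOperator{\diam}{diam}
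\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\title[A short proof of the product theorem]{A short proof of the product theorem for the coarse Baum-Connes conjecture with filtered coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang proved that the coarse Baum-Connes conjecture with filtered coefficients passes from two proper metric spaces of bounded geometry to their product. We give a short, self-contained proof under the same hypotheses. Up to a contractible ideal, a localization algebra is the mapping torus of the shift on an algebra of sequences, and for sequences a finite telescoping sum takes the place of the homotopy invariance theorem. The proof needs no induction on skeleta and no products of Rips complexes. It also shows that, given the hypothesis on the second factor, the hypothesis on the first is necessary.
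\end{abstract}
\maketitle

\section{Introduction}

The coarse Baum-Connes conjecture (cf.\ \cite{HR}\cite{Yu95}) predicts that the $K$-theory of the Roe algebra of a metric space, the receptacle for higher indices, can be computed from the $K$-homology of its Rips complexes. It is natural to ask whether the conjecture passes to products. For the Baum-Connes conjecture with coefficients of discrete groups, the corresponding statement is due to Oyono-Oyono \cite{Oyono}. In the coarse setting, Fukaya and Oguni \cite{FO} treated products of several classes of groups. Zhang \cite{Zhang} obtained a general answer by allowing coefficients of the following kind.

\begin{definition}[\cite{OY}]
A \textit{filtered $C^*$-algebra} is a $C^*$-algebra $A$ with an increasing family $(A_r)_{r>0}$ of closed self-adjoint subspaces which have dense union and satisfy $A_rA_s\subseteq A_{r+s}$. A unit, if there is one, is required to lie in every $A_r$.
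\end{definition}

Two examples occur below. One is the Roe algebra $C^*_f(Y,A)$ of Definition \ref{def-roe}. For the other, let $\K(H)$ be the compact operators on a separable infinite-dimensional Hilbert space and let $E$ be a countable set. The \textit{uniform product} $\prod^u_E(A\otimes\K(H))$ is the closure of the union of the spaces $\prod_E(A_r\otimes\K(H))$ of bounded families, and is filtered by these spaces. Our purpose is to give a simpler proof of Zhang's theorem.

\begin{theorem}[{\cite[Theorem 1.3]{Zhang}}]\label{thm-main}
Let $A$ be a filtered $C^*$-algebra, and let $X$ and $Y$ be proper metric spaces of bounded geometry. Suppose that the coarse Baum-Connes conjecture with filtered coefficients holds
\begin{enumerate}
\item for $X$, with coefficients in $C^*_f(Y,A)$;
\item for $Y$, with coefficients in $\prod^u_{\N}(A\otimes\K(H))$.
\end{enumerate}
Then it holds for $X\times Y$ with coefficients in $A$. In particular, if it holds for $X$ and for $Y$ with all filtered coefficients, then the same is true of $X\times Y$.
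\end{theorem}

We prove slightly more: under (2), the assembly map in (1) is isomorphic to the assembly map of $X\times Y$ (see Theorem \ref{thm-sharp}).

From \cite{Zhang} we keep the plan of factoring the assembly map through an algebra that is localized in the direction of $X$ only; similar algebras appear in \cite{FWY}\cite{DG}. In \cite{Zhang} the plan is carried out by treating two kinds of localization algebras as homology theories. This requires continuous families of covering isometries, strong Lipschitz homotopy invariance, and excision for covers with retractible neighborhoods. One then compares the Rips complex of the product with a product of Rips complexes and runs an induction over skeleta. We replace all of this by two observations.

Firstly, to compare two localization algebras it is enough to compare the corresponding algebras of \textit{sequences} (Lemma \ref{lem-torus}). For sequences there is no continuity in time to arrange. The $n$th term can be moved along a straight line in $n$ steps by explicit isometries, and the steps cancel in a finite sum (Lemma \ref{lem-telescope}). A single application of this (Proposition \ref{prop-key}) interprets both hypotheses of the theorem inside the Rips complexes of $X\times Y$.

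Secondly, a partition of a net of $X$ into uniformly bounded sets defines an ideal, and the intersection of two such ideals is the ideal of the common refinement. Hypothesis (2) applies to each of these ideals, and their sum is dense. So the Mayer-Vietoris sequence is needed only in its algebraic form.

These devices have antecedents. The finite sum is a truncation of the swindle in Yu's proof of homotopy invariance \cite{Yu97}. The passage from a continuous parameter to sequences is familiar from $E$-theory \cite{Thomsen} and from controlled algebra \cite{Weiss}. Cutting a space of bounded geometry into finitely many separated families is used in \cite{Yu00}, and nested algebras on the rational points of Rips complexes are used in \cite{GWY}. Among related results, Deng and Guo \cite{DG} prove a fibration theorem for a twisted conjecture, assuming that conjecture for all coefficients on the base and the fibre. Guo, Luo and Wang \cite{GLW} prove the coarse Novikov conjecture for products of fibred coarsely embeddable spaces. We use none of these results, and no result of \cite{Zhang}. We rely only on basic $K$-theory and on the elementary geometry of Rips complexes, as in \cite{WY}.

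Section \ref{sec-pre} contains three lemmas on $K$-theory. Section \ref{sec-cbc} recalls the conjecture and proves the two lemmas on sequences. Theorem \ref{thm-main} is proved in Section \ref{sec-prod}, and Section \ref{sec-app} records some consequences.

\section{Preliminaries}\label{sec-pre}

A $*$-homomorphism is a \textit{$K$-equivalence} if it induces isomorphisms on $K_0$ and $K_1$. We write $\Ad w$ for the map $a\mapsto waw^*$. The first two lemmas are variants of \cite[Proposition 2.7.5 and Lemma 12.4.3]{WY}.

\begin{lemma}\label{lem-rot}
Let $D$ be a $C^*$-subalgebra of a unital $C^*$-algebra $Q$.
\begin{enumerate}[(a)]
\item Let $\alpha:C\to D$ be a $*$-homomorphism, and let $w\in Q$ satisfy $w^*w\alpha(c)=\alpha(c)$ and $w\alpha(c)\in D$ for all $c\in C$. Then $\beta=\Ad w\circ\alpha$ maps $C$ into $D$, and $\beta_*=\alpha_*$. In particular, an isometry $w$ with $wD\subseteq D$ induces the identity on $K_*(D)$.
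\item Let $C\subseteq D$ be a $C^*$-subalgebra, and let $v\in Q$ be an isometry with $vC\subseteq C$ and $vDv^*\subseteq C$. If $\Ad v$ induces the identity on $K_*(D)$, then $C\subseteq D$ is a $K$-equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\beta(cc^*)=w\alpha(c)(w\alpha(c))^*\in D$, so $\beta(C)\subseteq D$. Let $x_\theta$ be the column with entries $\cos\theta$ and $w\sin\theta$. For $0\le\theta\le\pi/2$, the maps $c\mapsto x_\theta\alpha(c)x_\theta^*$ form a homotopy of $*$-homomorphisms $C\to M_2(D)$ from $\alpha\oplus0$ to $0\oplus\beta$.

(b) By (a) and the hypothesis, $\Ad v:D\to C$ is inverse to the inclusion on $K$-theory.
\end{proof}

\begin{lemma}\label{lem-ub}
Let $C$ be a $C^*$-algebra of operators on a Hilbert space. Suppose there are isometries $s_0,s_1,\dots$ with orthogonal ranges such that $s_jC\subseteq C$. Then evaluation at zero is a $K$-equivalence from the algebra $C_{ub}([0,\infty),C)$ of bounded uniformly continuous functions to $C$.
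\end{lemma}
\begin{proof}
Let $I$ be the kernel, and extend its elements by zero to $t<0$. The formula
\[
\phi_\tau(u)(t)=\sum_{j\ge0}s_j\,u(t-j-\tau)\,s_j^*,\qquad 0\le\tau\le1,
\]
in which the sum is finite for each $t$, defines a homotopy of endomorphisms of $I$. With $w=\sum_js_{j+1}s_j^*$, the map $\phi_0$ is the orthogonal sum of $\Ad s_0$ and $\Ad w\circ\phi_1$. Lemma \ref{lem-rot}(a) gives $\phi_{0*}=\id+\phi_{1*}$, so $K_*(I)=0$.
\end{proof}

\begin{lemma}\label{lem-mv}
Let $D\subseteq D'$ be $C^*$-algebras, and let $\Lambda$ be a set with a binary operation $\wedge$. For $p\in\Lambda$, let $I_p\subseteq I'_p$ be closed ideals of $D$ and $D'$ respectively. Suppose that $I_p\cap I_q=I_{p\wedge q}$ and $I'_p\cap I'_q=I'_{p\wedge q}$, and that $\sum_pI_p$ and $\sum_pI'_p$ are dense in $D$ and $D'$. If each $I_p\subseteq I'_p$ is a $K$-equivalence, then so is $D\subseteq D'$.
\end{lemma}
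\begin{proof}
Two closed ideals $I,J$ give a natural six-term exact sequence relating $K_*(I\cap J)$, $K_*(I)\oplus K_*(J)$ and $K_*(I+J)$ \cite[Proposition 2.7.15]{WY}. Moreover,
\[
(I_{p_1}+\dots+I_{p_m})\cap I_q=I_{p_1\wedge q}+\dots+I_{p_m\wedge q},
\]
and likewise in $D'$. By the five lemma and induction on $m$, the inclusion is a $K$-equivalence on every sum of $m$ of the ideals. Continuity of $K$-theory finishes the proof.
\end{proof}

From now on $A$ is a filtered $C^*$-algebra acting faithfully on a Hilbert space $H_A$, and $(\xi_i)_{i\ge0}$ is an orthonormal basis of $H$. A tensor product $\K\otimes A_s$ means the closed span of the elementary tensors.

\section{The coarse Baum-Connes conjecture with filtered coefficients}\label{sec-cbc}

Definitions \ref{def-roe} and \ref{def-loc} and Conjecture \ref{conj} are those of \cite{Zhang}.

\subsection{Roe algebras and Rips complexes}
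Let $W$ be a proper metric space with a countable dense subset $Z$. We regard an operator $T$ on $\ell^2(Z)\otimes H\otimes H_A$ as a matrix over $Z$, and put $\prop(T)=\sup\{d(z,z'):T_{z,z'}\ne0\}$. The projection given by a subset $K$ is denoted by $\chi_K$.

\begin{definition}\label{def-roe}
Call $T$ \textit{admissible} if $\prop(T)<\infty$ and there is an $s>0$ such that $T\chi_K\in\K(\ell^2(Z)\otimes H)\otimes A_s$ for every bounded $K\subseteq W$. The \textit{Roe algebra} $C^*_f(W,A)$ is the closure of the admissible operators. The $r$th term of its filtration consists of those with $\prop(T)\le r$ for which one can take $s=r$.
\end{definition}

The same condition on $\chi_KT$ follows, since $\chi_KT=\chi_KT\chi_{K'}$ for a larger bounded set $K'$.

By a \textit{net} we mean a coarsely dense subset $\Gamma$ whose distinct points are at distance at least $1$ and whose balls of any given radius have uniformly bounded cardinality. A space has \textit{bounded geometry} if it contains a net. The \textit{Rips complex} $P_k(\Gamma)$ is the set of probability measures on $\Gamma$ whose support has diameter at most $k$. It carries the largest metric $d$ that is dominated by the spherical metric on each simplex and by the metric of $\Gamma$ on the vertices \cite[Definition 7.2.8]{WY}. For finitely supported probability measures, put
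\[
\diam(\mu,\nu)=\diam(\supp\mu\cup\supp\nu),\qquad \rho(\mu,\nu)=\|\mu-\nu\|_1 .
\]
We need only two facts about $d$, for fixed $k$.
\begin{enumerate}[(P1)]
\item $d$ is bounded on a set of pairs if and only if $\diam$ is.
\item $d(\mu_n,\nu_n)\to0$ if and only if $\rho(\mu_n,\nu_n)\to0$.
\end{enumerate}
The first holds because $\Gamma\subseteq P_k(\Gamma)$ is a coarse equivalence \cite[Proposition 7.2.11]{WY}. For the second, the simplices have bounded dimension, so on them $\rho$ is uniformly bi-Lipschitz equivalent to the spherical metric. A distance $d(\mu,\nu)<1$ is an infimum of lengths of piecewise spherical paths, which gives one implication. Conversely, if $\rho(\mu,\nu)<2$, then the normalization of $\min(\mu,\nu)$ shares a simplex with each of $\mu,\nu$ and is within $\rho$-distance $\rho(\mu,\nu)$ of both.

Let $\Delta(\Gamma)$ be the set of finitely supported probability measures with rational values. We use $\Delta_k(\Gamma)=\Delta(\Gamma)\cap P_k(\Gamma)$ as the dense subset of $P_k(\Gamma)$, and $H\otimes H$ in place of $H$. The algebras $B_k=C^*_f(P_k(\Gamma),A)$, $k\in\N$, then form an increasing sequence $\cB$ of algebras on the single Hilbert space
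\[
\cH=\ell^2(\Delta(\Gamma))\otimes H\otimes H\otimes H_A .
\]
Let $B$ be the closure of their union.

Fix a unitary $J:\ell^2(\Delta(\Gamma))\otimes H\otimes H\to H$. For a map $f:\Delta(\Gamma)\to\Delta(\Gamma)$ and $i\ge0$, define an isometry of $\cH$ by
\begin{equation}\label{eq-V}
V_{f,i}(\delta_\mu\otimes\eta\otimes a)=\delta_{f(\mu)}\otimes\xi_i\otimes J(\delta_\mu\otimes\eta)\otimes a\qquad(\eta\in H\otimes H,\ a\in H_A).
\end{equation}
Different values of $i$ give orthogonal ranges. The nonzero entries of $V_{f,i}T$ and of $V_{f,i}TV_{f',j}^*$ occur only at pairs $(f(\mu),\nu)$ and $(f(\mu),f'(\nu))$, respectively, with $T_{\mu,\nu}\ne0$. Call a family of maps \textit{bounded} if, for each $k$, the numbers $\diam(\mu,f(\mu))$ with $\mu\in\Delta_k(\Gamma)$ and $f$ in the family are bounded.

\begin{lemma}\label{lem-V}
Given a bounded family and $k\in\N$, there is a $k'$ such that $V_{f,i}B_k$ and $V_{f,i}B_kV_{f',j}^*$ lie in $B_{k'}$ for all $f,f'$ in the family and all $i,j$.
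\end{lemma}
\begin{proof}
Choose $l\ge k$ such that the family maps $\Delta_k(\Gamma)$ into $\Delta_l(\Gamma)$. If $T\in B_k$ is admissible, then so is $V_{f,i}T$ over $P_l(\Gamma)$, by (P1) and because $V_{f,i}$ acts trivially on $H_A$. Thus $V_{f,i}B_k\subseteq B_l$. Apply this twice to $V_{f,i}(V_{f',j}T^*)^*$.
\end{proof}

\subsection{Localization algebras}

\begin{definition}\label{def-loc}
The \textit{localization algebra} $C^*_{L,f}(W,A)$ is the closure of the set of $u\in C_{ub}([0,\infty),C^*_f(W,A))$ such that $\prop(u(t))\to0$ as $t\to\infty$.
\end{definition}

We shall vary the way in which propagation is measured. A \textit{gauge} is a symmetric function $g:\Delta(\Gamma)\times\Delta(\Gamma)\to[0,\infty)$ satisfying the triangle inequality; it need not vanish on the diagonal. Put $g(T)=\sup\{g(\mu,\nu):T_{\mu,\nu}\ne0\}$, with $g(0)=0$. Then
\[
g(T^*)=g(T),\quad g(T+T')\le\max\{g(T),g(T')\},\quad g(TT')\le g(T)+g(T').
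\]

\begin{definition}
Let $\cC=(C_k)$ be an increasing sequence of $C^*$-subalgebras $C_k\subseteq B_k$, and let $C$ be the closure of their union. A bounded function $u$ on $[0,\infty)$ or on $\N$ is \textit{controlled} if it takes values in a single $C_k$ and $g(u(t))\to0$ as $t\to\infty$.
\begin{enumerate}
\item $L(\cC,g)$ is the closure of the controlled functions in $C_{ub}([0,\infty),C)$.
\item $S(\cC,g)$ is the closure of the classes of controlled sequences in the algebra $Q=\ell^\infty(\N,\cL(\cH))/c_0(\N,\cL(\cH))$, where $\cL(\cH)$ denotes the bounded operators.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-torus}
If $S(\cC,g)\subseteq S(\cB,g)$ is a $K$-equivalence, then so is $L(\cC,g)\subseteq L(\cB,g)$.
\end{lemma}
\begin{proof}
Write $S=S(\cC,g)$. The shift $\sigma[(T_n)]=[(T_{n+1})]$ is an automorphism of $S$. Let $\Omega=\{f\in C([0,1],S):f(1)=\sigma f(0)\}$ be its mapping torus, and define
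\[
\Phi:L(\cC,g)\to\Omega,\qquad \Phi(u)(\tau)=[(u(n+\tau))_n].
\]
By uniform continuity, $\Phi$ is well defined and its kernel is the contractible algebra $C_0([0,\infty),C)$.

To see that $\Phi$ is onto, let $f\in\Omega$ and $\eps>0$. Choose $m$ so that $f$ varies by less than $\eps$ on intervals of length $1/m$. For $0\le j<m$, choose a controlled sequence $(T^j_n)_{n\ge1}$ whose class is within $\eps$ of $f(j/m)$. Put $u(n+j/m)=T^j_n$, interpolate linearly, and let $u$ be constant on $[0,1]$. Then $u$ is Lipschitz and controlled, and $\|\Phi(u)-f\|\le2\eps$. So the image is dense, and hence is all of $\Omega$.

Thus $\Phi$ is a $K$-equivalence. Both $\Phi$ and the extension
\[
0\to C_0((0,1),S)\to\Omega\to S\to0
\]
are natural for the inclusion of $\cC$ in $\cB$, so the five lemma applies.
\end{proof}

\begin{lemma}\label{lem-telescope}
Let $(r_n)_{n\ge1}$ be a bounded family of self-maps of $\Delta(\Gamma)$, and put
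\[
h_{n,i}(\mu)=\Big(1-\frac in\Big)r_n(\mu)+\frac in\,\mu\qquad(0\le i\le n).
\]
Suppose that
\begin{equation}\label{eq-star}
g(h_{n,i}(\mu),h_{n,j}(\nu))\le g(\mu,\nu)+\frac4n\quad\text{whenever $|i-j|\le1$ and $g(\mu,\nu)<1$.}
\end{equation}
Let $v=[(V_{r_n,0})_n]\in Q$. Then $\Ad v$ maps $S=S(\cB,g)$ into itself and induces the identity on $K_*(S)$.
\end{lemma}
\begin{proof}
The family $(h_{n,i})$ is bounded. Write $U_{n,i}=V_{h_{n,i},i}$; for fixed $n$ these isometries have orthogonal ranges. Let $(T_n)$ be a controlled sequence. By Lemma \ref{lem-V} and \eqref{eq-star}, the operators $U_{n,i}T_nU_{n,j}^*$ with $|i-j|\le1$ lie in a single $B_{k'}$, and have gauge at most $g(T_n)+4/n$ once $n$ is large. Hence $\Ad v$ preserves $S$, and so do the endomorphisms of $Q$ given by
\[
\alpha(T)_n=\sum_{i=0}^{n-1}U_{n,i}T_nU_{n,i}^*,\qquad \beta(T)_n=\sum_{i=1}^{n}U_{n,i}T_nU_{n,i}^* .
\]
Put $w_n=\sum_{i=0}^{n-1}U_{n,i+1}U_{n,i}^*$. Then $w_n\alpha(T)_n=\sum_{i=0}^{n-1}U_{n,i+1}T_nU_{n,i}^*$, so $w\alpha(S)\subseteq S$ for the same reason. Also $w^*w\alpha(T)=\alpha(T)$ and $\beta=\Ad w\circ\alpha$. By Lemma \ref{lem-rot}(a), $\alpha_*=\beta_*$.

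Since $h_{n,n}$ is the identity map, the isometry $v'=[(U_{n,n})_n]$ satisfies $v'S\subseteq S$, and so induces the identity on $K_*(S)$. Finally,
\[
\Ad v+\beta=\alpha+\Ad v',
\]
and both sums are orthogonal. Cancelling $\alpha_*=\beta_*$ gives $(\Ad v)_*=\id$.
\end{proof}

\subsection{The conjecture}
Let $e$ denote evaluation at $t=0$.

\begin{conjecture}\label{conj}
For a proper metric space with a net $\Gamma$, the \textit{assembly map}
\[
e_*:\lim_{k\to\infty}K_*(C^*_{L,f}(P_k(\Gamma),A))\to\lim_{k\to\infty}K_*(C^*_f(P_k(\Gamma),A))
\]
is an isomorphism.
\end{conjecture}

The connecting maps are induced by the inclusions $\Delta_k(\Gamma)\subseteq\Delta_{k+1}(\Gamma)$. By (P2) and the continuity of $K$-theory, the assembly map is therefore the map induced by
\begin{equation}\label{eq-assembly}
e:L(\cB,\rho)\to B .
\end{equation}

\begin{remark}
As usual, the choice of net does not matter. Here is a proof. By (P1) and (P2), the map \eqref{eq-assembly} is described by $\diam$ and $\rho$ alone, so it and the lemmas above make sense for the union $\Gamma$ of two nets. Let $\cC$ consist of the algebras of one of the nets, and let every $r_n$ be the push-forward along a retraction of $\Gamma$ onto that net with bounded displacement. Then \eqref{eq-star} holds for $\rho$. Lemmas \ref{lem-telescope}, \ref{lem-rot}(b) and \ref{lem-torus} show that $L(\cC,\rho)\subseteq L(\cB,\rho)$ is a $K$-equivalence, and Lemma \ref{lem-rot} with the isometry $V_{r_1,0}$ does the same for $C\subseteq B$.
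\end{remark}

\section{Product metric spaces}\label{sec-prod}

Give $X\times Y$ the maximum metric. Choose nets $N_X$ and $N_Y$, and take $\Gamma=N_X\times N_Y$ in the notation above. Let $\mu_X$ and $\mu_Y$ be the marginals of $\mu\in\Delta(\Gamma)$, and put
\[
\rho_X(\mu,\nu)=\|\mu_X-\nu_X\|_1\le\rho(\mu,\nu).
\]
The map \eqref{eq-assembly} factors as
\begin{equation}\label{eq-factor}
L(\cB,\rho)\subseteq L(\cB,\rho_X)\xrightarrow{\ e\ }B .
\end{equation}
Hypothesis (1) will take care of the second map, and hypothesis (2) of the first.

Call a partition $\cP$ of $N_X$ \textit{bounded} if its blocks have uniformly bounded diameter. For such a partition and for $c\in\{\rho,\rho_X\}$, define a gauge $c^{\cP}$ by
\[
\eps_{\cP}(\mu)=1-\max_{U\in\cP}\mu_X(U),\qquad c^{\cP}(\mu,\nu)=c(\mu,\nu)+\eps_{\cP}(\mu)+\eps_{\cP}(\nu).
\]

\subsection{Moving one factor into the coefficients}
We treat two cases together. Each specifies a factor $F$ of $\Gamma$, a subset $E$ of the other factor, a filtered algebra $A'$, a gauge $g$, and a map $\kappa:\Delta(\Gamma)\to E$.
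\begin{enumerate}[(I)]
\item $F=N_X$, $E=N_Y$, $A'=C^*_f(N_Y,A)$ and $g=\rho_X$. The point $\kappa(\mu)$ is one of largest $\mu_Y$-mass.
\item $F=N_Y$, the set $E$ consists of one point from each block of a bounded partition $\cP$, $A'=\prod^u_E(A\otimes\K(H))$, and $g=c^{\cP}$ with $c\in\{\rho,\rho_X\}$. The point $\kappa(\mu)$ represents a block of largest $\mu_X$-mass.
\end{enumerate}
In both cases $A'$ acts on $\ell^2(E)\otimes H\otimes H_A$. The subspace $A'_s$ consists of the bounded matrices over $E$ with entries in $\K(H)\otimes A_s$ which have propagation at most $s$ in case (I), and are diagonal in case (II).

Identify $(\nu,z)\in\Delta(F)\times E$ with the product of $\nu$ and the point mass at $z$. Then $\Delta(F)\times E\subseteq\Delta(\Gamma)$ and $\kappa(\nu,z)=z$. The algebra
\[
C_k=C^*_f(P_k(F),A')
\]
acts on $\ell^2(\Delta_k(F))\otimes H\otimes\ell^2(E)\otimes H\otimes H_A$, which is a subspace of $\cH$. An admissible $T\in C_k$ has finite propagation in both directions. For bounded $K\subseteq\Delta_k(F)$ and finite $K'\subseteq E$, the operator $T\chi_{K\times K'}$ lies in $\K\otimes A_s$, with $s$ depending only on $T$. Hence $C_k\subseteq B_k$.

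\begin{proposition}\label{prop-key}
In both cases, $L(\cC,g)\subseteq L(\cB,g)$ is a $K$-equivalence. In case {\rm(I)}, so is $C\subseteq B$.
\end{proposition}
\begin{proof}
For each finite nonempty $G\subseteq F$, fix a finite $1/n$-dense subset of $\Delta(G)$ for the $\ell^1$-metric. For $\nu\in\Delta(F)$, let $\pi_n(\nu)$ be a nearest point to $\nu$ in the subset fixed for $G=\supp\nu$. Then $\supp\pi_n(\nu)\subseteq\supp\nu$ and $\|\pi_n(\nu)-\nu\|_1\le1/n$, and $\pi_n(\Delta_k(F))$ meets every bounded set in a finite set. Writing $\mu_F$ for the marginal on $F$, define
\[
r_n(\mu)=(\pi_n(\mu_F),\kappa(\mu)),\qquad V_n=V_{r_n,0}.
\]
The family $(r_n)$ is bounded, because $\kappa(\mu)$ is within a fixed distance of the support of the other marginal.

\smallskip
\textit{Step 1: the estimate \eqref{eq-star} holds.} In case (I) this is clear, as the $X$-marginal of $h_{n,i}(\mu)$ is within $1/n$ of $\mu_X$. In case (II), we first note that
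\begin{equation}\label{eq-block}
g(\mu,\nu)<1\quad\text{implies}\quad\kappa(\mu)=\kappa(\nu).
\end{equation}
Indeed, if $U$ is the block of $\kappa(\mu)$ and $\kappa(\nu)\notin U$, then
\[
c(\mu,\nu)\ge\mu_X(U)-\nu_X(U)\ge1-\eps_{\cP}(\mu)-\eps_{\cP}(\nu).
\]
So for $g(\mu,\nu)<1$ we have $c(r_n(\mu),r_n(\nu))\le c(\mu,\nu)+2/n$. By convexity the same bound holds with $h_{n,i}$ in place of $r_n$. Changing $i$ by one moves a point by at most $2/n$. Finally, $\eps_{\cP}(h_{n,i}(\mu))\le\eps_{\cP}(\mu)$, since $r_n(\mu)$ gives full mass to the block of $\kappa(\mu)$. This proves \eqref{eq-star}.

\smallskip
\textit{Step 2: $V_nC_k\subseteq C_k$.} Let $b\in A'_s$, and let $\theta$ be a matrix unit on $\ell^2(\Delta_k(F))\otimes H$ with range spanned by $\delta_\nu\otimes\xi_i$. By \eqref{eq-V},
\[
V_n(\theta\otimes b)=\theta'\otimes Rb .
\]
Here $\theta'$ is a matrix unit with range spanned by $\delta_{\pi_n(\nu)}\otimes\xi_0$. The isometry $R$ is diagonal over $E$, acts trivially on $H_A$, and acts on the copy of $H$ at $z$ by $\eta\mapsto J(\delta_{(\nu,z)}\otimes\xi_i\otimes\eta)$. Thus $Rb\in A'_s$, and left multiplication by $V_n$ preserves $\K\otimes A'_s$. It also preserves finite propagation, as $\pi_n$ does not enlarge supports. So it preserves admissibility.

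\smallskip
\textit{Step 3: $V_nTV_n^*\in C_k$ for $T\in B_k$, provided in case {\rm(II)} that $g(T)<1$.} In case (II), \eqref{eq-block} shows that $T$ is fixed by the contractive projection
\[
T'\mapsto\sum_{z\in E}\chi_{\kappa^{-1}(z)}T'\chi_{\kappa^{-1}(z)} .
\]
This projection preserves admissibility, since a bounded set meets only finitely many of the sets $\kappa^{-1}(z)$. By approximation we may therefore assume that $T$ is admissible, and in case (II) that it is block diagonal for these sets.

Let $p$ be the projection onto $\C\xi_0$. The fibres of $r_n$ in $\Delta_k(\Gamma)$ are bounded, so all entries of $V_nTV_n^*$ over $\Delta_k(F)\times E$ lie in $p\otimes\K(H)\otimes A_s$ for one $s$. This operator has finite propagation in both directions, and is diagonal over $E$ in case (II). As a matrix over $\Delta_k(F)$, it therefore has entries in $p\otimes A'_{s'}$ for one $s'$. Its nonzero rows and columns are indexed by points of $\pi_n(\Delta_k(F))$, so $V_nTV_n^*\chi_K$ has only finitely many nonzero entries when $K\subseteq\Delta_k(F)$ is bounded. Hence $V_nTV_n^*$ is an admissible element of $C_k$.

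\smallskip
\textit{Step 4: conclusion.} Let $v=[(V_n)_n]$. The map $r_n$ preserves $\Delta(F)\times E$ and moves its points by at most $1/n$ for $\rho$, and in case (II) $\eps_{\cP}$ vanishes on this set. So $g(V_nT)\le g(T)+1/n$ for $T\in C_k$, and Step 2 gives $vS(\cC,g)\subseteq S(\cC,g)$. Steps 1 and 3 give $vS(\cB,g)v^*\subseteq S(\cC,g)$. By Lemmas \ref{lem-telescope} and \ref{lem-rot}(b), $S(\cC,g)\subseteq S(\cB,g)$ is a $K$-equivalence. Lemma \ref{lem-torus} now gives the first assertion.

In case (I), we have $V_1B\subseteq B$, $V_1C\subseteq C$ and $V_1BV_1^*\subseteq C$. So Lemma \ref{lem-rot} gives the second assertion.
\end{proof}

\begin{remark}
The rounding $\pi_n$ is needed in Step 3. Let $A=\C$, let $N_Y$ be infinite, and let $\nu_y$, $y\in N_Y$, be distinct points in one simplex of $P_k(N_X)$. The projection onto the closed span of the vectors $\delta_{(\nu_y,y)}\otimes\xi_0\otimes\xi_0$ lies in $B_k$. It does not lie in $C_k$, because its compactness in the first variable is not uniform in $y$. For the same reason, the map $\psi$ in the proof of \cite[Proposition 4.9]{Zhang}, which only tensors with a rank-one projection, needs a correction of this kind.
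\end{remark}

\begin{corollary}\label{cor-one}
On $K$-theory, $e:L(\cB,\rho_X)\to B$ is isomorphic to the assembly map of $X$ with coefficients in $C^*_f(Y,A)$.
\end{corollary}
\begin{proof}
Use case (I). On $\Delta(N_X)\times N_Y$, the gauge $\rho_X$ is the $\ell^1$-distance of the first coordinates. By (P2), $e:L(\cC,\rho_X)\to C$ therefore induces the assembly map of $X$ with coefficients in $C^*_f(N_Y,A)$. Proposition \ref{prop-key} allows us to replace $\cC$ by $\cB$.

It remains to replace $N_Y$ by $Y$. A nearest point map from the countable dense subset of $Y$ to $N_Y$ is onto and has bounded displacement. Choosing a unitary $\ell^2(Z')\otimes H\to H$ for each fibre $Z'$ gives an isomorphism $C^*_f(Y,A)\cong C^*_f(N_Y,A)$. It and its inverse shift the filtrations by at most a constant, which does not affect admissibility.
\end{proof}

\begin{corollary}\label{cor-two}
Under hypothesis {\rm(2)} of Theorem \ref{thm-main}, $L(\cB,\rho^{\cP})\subseteq L(\cB,\rho_X^{\cP})$ is a $K$-equivalence for every bounded partition $\cP$.
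\end{corollary}
\begin{proof}
By case (II) of Proposition \ref{prop-key}, we may replace $\cB$ by $\cC$. It then suffices to show that $e$ is a $K$-equivalence from each of the two algebras to $C$.

An operator $T\in C_k$ is diagonal over $E$. So $\rho^{\cP}(T)$ is its propagation over $P_k(N_Y)$ in the $\ell^1$-metric, and $e:L(\cC,\rho^{\cP})\to C$ induces the assembly map of $Y$ with coefficients in $A'$. As a filtered algebra, $A'$ is a direct summand of $\prod^u_{\N}(A\otimes\K(H))$, and the Roe and localization algebras split accordingly. So this map is an isomorphism by (2).

On the other hand, $\rho_X^{\cP}(T)=0$ for all $T\in C_k$. Thus $L(\cC,\rho_X^{\cP})$ is the closure of the union of the algebras $C_{ub}([0,\infty),C_k)$. Apply Lemma \ref{lem-ub}, with isometries $s_j$ acting on the first copy of $H$, and pass to the limit.
\end{proof}

\subsection{Main theorems}
Let $\cP\wedge\cQ$ denote the common refinement of two partitions.

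\begin{lemma}\label{lem-ideals}
Let $c\in\{\rho,\rho_X\}$. The algebras $I_{\cP}=L(\cB,c^{\cP})$, for $\cP$ a bounded partition of $N_X$, are ideals of $L(\cB,c)$. They satisfy $I_{\cP}\cap I_{\cQ}=I_{\cP\wedge\cQ}$, and their sum is dense.
\end{lemma}
\begin{proof}
Since $|\eps_{\cP}(\mu)-\eps_{\cP}(\nu)|\le c(\mu,\nu)$, we have
\begin{equation}\label{eq-ideal}
c^{\cP}(\mu,\lambda)\le2\big(c(\mu,\nu)+c(\nu,\lambda)+\eps_{\cP}(\nu)\big)
\end{equation}
for all $\mu,\nu,\lambda$. Hence $c^{\cP}(TT')\le2(c(T)+c^{\cP}(T'))$, and $I_{\cP}$ is an ideal. Next,
\[
\max\{\eps_{\cP},\eps_{\cQ}\}\le\eps_{\cP\wedge\cQ}\le\eps_{\cP}+\eps_{\cQ}.
\]
The first inequality gives $I_{\cP\wedge\cQ}\subseteq I_{\cP}\cap I_{\cQ}$. The second, with \eqref{eq-ideal}, gives $c^{\cP\wedge\cQ}(TT')\le2(c^{\cP}(T)+c^{\cQ}(T'))$. So $I_{\cP}\cap I_{\cQ}=\overline{I_{\cP}I_{\cQ}}\subseteq I_{\cP\wedge\cQ}$.

Let $u\in L(\cB,c)$ be controlled, with values in $B_k$. By bounded geometry, we can color $N_X$ with finitely many colors so that distinct points of the same color are more than $2k$ apart. Let $\cP_j$ consist of the closed $k$-balls about the points of color $j$, together with the remaining singletons. If $\mu\in\Delta_k(\Gamma)$ and $\supp\mu_X$ contains a point of color $j$, then $\eps_{\cP_j}(\mu)=0$. So $\Delta_k(\Gamma)$ is a finite disjoint union of sets $W_j$ with $\eps_{\cP_j}=0$ on $W_j$. By \eqref{eq-ideal} with $\nu=\mu$, we have $c^{\cP_j}(\chi_{W_j}u(t))\le2c(u(t))$. Therefore $u=\sum_j\chi_{W_j}u$ lies in $\sum_jI_{\cP_j}$.
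\end{proof}

\begin{theorem}\label{thm-sharp}
Let $X$ and $Y$ be proper metric spaces of bounded geometry, and let $A$ be a filtered $C^*$-algebra. Suppose that Conjecture \ref{conj} holds for $Y$ with coefficients in $\prod^u_{\N}(A\otimes\K(H))$. Then the assembly map of $X\times Y$ with coefficients in $A$ is isomorphic to the assembly map of $X$ with coefficients in $C^*_f(Y,A)$.
\end{theorem}
\begin{proof}
By Corollary \ref{cor-two} and Lemmas \ref{lem-ideals} and \ref{lem-mv}, the inclusion in \eqref{eq-factor} is a $K$-equivalence. Corollary \ref{cor-one} identifies the other map in \eqref{eq-factor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By (2), Theorem \ref{thm-sharp} applies. By (1), the second assembly map in that theorem is an isomorphism, and hence so is the first. The last assertion follows because both coefficient algebras are filtered $C^*$-algebras.
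\end{proof}

\section{Applications}\label{sec-app}

For $A=\C$, Conjecture \ref{conj} is the usual coarse Baum-Connes conjecture. In this case $C^*_f(Y,\C)$ is the Roe algebra $C^*(Y)$ filtered by propagation, and the uniform product is $\prod_{\N}\K(H)$ with the constant filtration. Theorem \ref{thm-sharp} then gives the following sharpening of \cite[Corollary 1.4]{Zhang}.

\begin{corollary}
Let $X$ and $Y$ be proper metric spaces of bounded geometry, and suppose that the conjecture holds for $Y$ with coefficients in $\prod_{\N}\K(H)$. Then the coarse assembly map of $X\times Y$ is injective, respectively surjective, if and only if the assembly map of $X$ with filtered coefficients in $C^*(Y)$ is.
\end{corollary}

Properness and bounded geometry pass to products, so Theorem \ref{thm-main} can also be iterated.

\begin{corollary}
If proper metric spaces $X_1,\dots,X_m$ of bounded geometry satisfy the conjecture with all filtered coefficients, then so does $X_1\times\dots\times X_m$. In particular, this product satisfies the coarse Baum-Connes conjecture.
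\end{corollary}

Classes of spaces that can serve as factors are discussed in \cite[Section 5]{Zhang}.

\end{document}
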